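\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Exclusion statistics for Laughlin states]{Exclusion statistics in the orbital entanglement spectrum of the Laughlin states.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermanns, Chandran, Regnault and Bernevig conjectured that the levels of the orbital entanglement spectrum of a Laughlin state of finite size are counted by particles obeying exclusion statistics in a box. We prove this, for every filling $1/m$ and in all sectors of particle number and angular momentum, when the cut leaves at most $m(N-2)/4$ orbitals on one side, where $N$ is the number of particles. The count fails beyond about $(m+3)N/4$ orbitals, so the range is asymptotically sharp for large $m$. For even $m \geq 4$ and an arbitrary cut, we determine exactly when the count is correct for a side containing more than half of the particles. The proof reduces the problem to a pairing between two finite dimensional algebras with bases of Jack polynomials.
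\end{abstract}

\maketitle

\section{Introduction.}

The aim of this paper is to compute the ranks of some matrices of coefficients of the Laughlin polynomial $\prod_{i<j}(z_i-z_j)^m$ in $N$ variables. In the physics literature the exponents $0,1,\dots,m(N-1)$ are called orbitals. Separating the first $l$ orbitals from the others gives a matrix of coefficients, with one block for each number $p$ of particles in the first $l$ orbitals and each value of their total degree. The ranks of the blocks are the numbers of levels in the \emph{orbital entanglement spectrum}.

Li and Haldane \cite{LiHa} proposed that in low degrees these numbers count the states of the edge theory; for a Laughlin state they are then partition numbers. In higher degrees they are smaller. Hermanns, Chandran, Regnault and Bernevig \cite{HCRB} conjectured that the deviations are described by Haldane's exclusion statistics in a finite box. Their evidence was numerical, with full agreement for $m=2,3$ and agreement for most of the spectrum for larger $m$. We take the precise form of the prediction to be that the generating function of the ranks, for fixed $p$, is the Gaussian binomial coefficient
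\begin{equation} \label{prediction}
\genfrac{[}{]}{0pt}{}{p+h}{p}_t, \quad \text{where} \quad h=l-1-k(p-1) \quad \text{and} \quad k=\lceil m/2 \rceil.
\end{equation}
This counts the ways of placing $p$ particles in $l$ orbitals at mutual distances at least $k$.

We prove three things about \eqref{prediction} (Theorem~\ref{main} and Corollary~\ref{all sectors}). First, it is always an upper bound. Second, for every $m \geq 2$ it is exact for all $p$ if $l \leq m(N-2)/4$, and it is not exact for all $p$ if $l>k\lfloor N/2 \rfloor+\lceil N/2 \rceil$. Third, if $m \geq 4$ is even and $N/2<p<N$, it is exact if and only if $h \leq N-p$. We do not determine all of the ranks. In particular, our results do not cover the sector with half of the particles on each side of a cut through the middle orbital, even for $m=2,3$.

The closest earlier work concerns the \emph{particle} entanglement spectrum, in which the variables are separated but the exponents are unrestricted. Chandran, Hermanns, Regnault and Bernevig \cite{CHRB} compared the two spectra in low degrees. Majidzadeh Garjani, Estienne and Ardonne \cite{MEA} reduced the computation of the particle ranks to a statement about symmetric polynomials, which follows from the work of Raicu, Sam, Weyman and Yang \cite{RSWY} on powers of binary forms. Our Lemma~\ref{span} is a weak form of that statement, and we include a short proof. The new point here is the control of the restriction on exponents in all degrees. Apart from standard properties of Jack polynomials, the paper is self-contained.

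Section~\ref{definitions} contains the definitions. In Section~\ref{quotients} we show that restricting the exponents amounts to passing to a complete intersection, whose ideal is spanned by the Jack polynomials with a large part. The ranks become those of a pairing between two such algebras. We prove that this pairing is non-degenerate on one side in two ways: by raising operators in Section~\ref{raising}, and by comparing different values of the Jack parameter in Section~\ref{changing}. The results are combined in Section~\ref{spectrum}.

\section{Definitions and Jack polynomials.} \label{definitions}

Fix integers $m \geq 2$, $N \geq 3$ and $1 \leq l \leq m(N-1)$, and put $k=\lceil m/2 \rceil$. For any list of variables write $\Delta(z)=\prod_{i<j}(z_i-z_j)$. Let $p+q=N$. For $d \geq 0$, let $r_{p,d}$ be the rank of the matrix whose rows are indexed by the $\alpha \in \{0,\dots,l-1\}^p$ with $|\alpha|=m\binom{p}{2}+d$, whose columns are indexed by the $\beta \in \{l,\dots,m(N-1)\}^q$, and whose $(\alpha,\beta)$ entry is the coefficient of $x^\alpha z^\beta$ in
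\begin{equation*}
\Delta(x_1,\dots,x_p,z_1,\dots,z_q)^m.
\end{equation*}
Smaller values of $|\alpha|$ do not occur, because this polynomial is divisible by $\Delta(x)^m$. Passing to orthonormal occupation number bases on the disk, the sphere or the cylinder only deletes redundant rows and columns and rescales the others. Thus $r_{p,d}$ is the number of non-zero Schmidt coefficients with particle number $p$ and relative angular momentum $d$.

Until Corollary~\ref{all sectors} we assume that $p,q \geq 1$. Put
\begin{equation} \label{h def}
h=l-1-k(p-1) \quad \text{and} \quad h'=m(N-1)-l-k(q-1).
\end{equation}
Then
\begin{equation} \label{h sum}
h+h'=\begin{cases} kN-1 & \text{if $m$ is even,} \\ (k-1)N & \text{if $m$ is odd.} \end{cases}
\end{equation}
Let $b_d(n,a)$ be the number of partitions of $d$ with at most $n$ parts, each of size at most $a$, with $b_d(n,a)=0$ if $a<0$. We say that the sector $p$ is \emph{saturated} if $r_{p,d}=b_d(p,h)$ for all $d$, that is, if $\sum_d r_{p,d}t^d$ is given by \eqref{prediction}.

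Let $\Lambda_n$ be the ring of real symmetric polynomials in $n$ variables. We write $M_\lambda$, $e_r$ and $\pi_r$ for the monomial, elementary and power sum symmetric functions. Let $\theta$ be a positive real number or an indeterminate. We write $P_\lambda^\theta$ for the monic Jack function with Macdonald's parameter $\alpha=1/\theta$, and $Q_\lambda^\theta$ for the dual function, which is a non-zero multiple of it. We will use the following facts from \cite[Chapter VI]{Mac}, especially Section 10.

\begin{enumerate}
\item[(J1)] $P_\lambda^\theta$ is $M_\lambda$ plus a combination of the $M_\mu$ with $\mu<\lambda$ in dominance order. In $n$ variables it vanishes if $\ell(\lambda)>n$, and $P^\theta_{\lambda+(1^n)}=e_nP^\theta_\lambda$. The last formula defines $P_\lambda^\theta$ for all weakly decreasing $\lambda \in \ZZ^n$.
\item[(J2)] $\prod_{i,j}(1-x_iy_j)^{-\theta}=\sum_\lambda Q^\theta_\lambda(x)P^\theta_\lambda(y)$.
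\item[(J3)] $e_rP_\lambda^\theta$ is a combination of the $P_\mu^\theta$ with $\mu \supseteq \lambda$ and $|\mu|=|\lambda|+r$.
\item[(J4)] If $\theta$ is a positive integer, the $P^\theta_\lambda$ in $n$ variables are orthogonal for the positive definite form $\la f,g \ra_\theta=\CT\big(f\bar g\,(\Delta\bar\Delta)^\theta\big)$. Here $\CT$ is the constant term and the bar inverts the variables.
\item[(J5)] The algebra map $\pi_r \mapsto (-1)^{r-1}\pi_r/\theta$ sends $P^\theta_\lambda$ to $Q^{1/\theta}_{\lambda'}$, where $\lambda'$ is the conjugate partition.
\item[(J6)] In any number of variables, $P_\lambda^\theta$ is an eigenfunction of
\begin{equation*}
D=\frac12\sum_i x_i^2\partial_i^2+\theta\sum_{i \neq j}\frac{x_ix_j}{x_i-x_j}\partial_i
\end{equation*}
with eigenvalue $\sum_{s \in \lambda}c(s)$, where $c(s)=j-1-\theta(i-1)$ for the box $s$ in row $i$ and column $j$.
\end{enumerate}

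\section{Some finite dimensional quotients.} \label{quotients}

For $\theta>0$ and $a \in \ZZ$ put
\begin{equation*}
J_n^\theta(a)=\RR\{P^\theta_\lambda \mid \lambda_1>a\} \subseteq \Lambda_n.
\end{equation*}
Let $\Lambda_n^{\leq a}$ be the space of symmetric polynomials of degree at most $a$ in each variable. It is zero if $a<0$. By (J1) it is spanned by the $P_\lambda^\theta$ with $\lambda_1 \leq a$, so that
\begin{equation} \label{complement}
\Lambda_n=\Lambda_n^{\leq a} \oplus J_n^\theta(a).
\end{equation}
Define $g_r^\theta \in \Lambda_n$ by
\begin{equation*}
\sum_{r \geq 0}g_r^\theta u^r=E(u)^{-\theta}, \quad \text{where} \quad E(u)=\prod_{i=1}^n(1-x_iu).
\end{equation*}

The next lemma is the symmetric counterpart of the description of a finite dimensional quotient of the polynomial representation of the cyclotomic rational Cherednik algebra. That quotient is described by a regular sequence in \cite{ChEt}, and by Jack polynomials with a large part in \cite[Theorem 7.1]{Gri}.

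\begin{lemma} \label{generators}
For $a \geq 0$, the space $J_n^\theta(a)$ is the ideal of $\Lambda_n$ generated by the $g_r^\theta$ with $r>a$.
\end{lemma}
\begin{proof}
It is an ideal by (J3), and it contains $g_r^\theta=Q^\theta_{(r)}$ for $r>a$. Its codimension is $\binom{n+a}{n}$.

The series $G=E^{-\theta}$ satisfies $EG'=-\theta E'G$. This expresses $rg_r^\theta$ as a $\Lambda_n$-linear combination of $g^\theta_{r-1},\dots,g^\theta_{r-n}$. Hence at a complex common zero of $g^\theta_{a+1},\dots,g^\theta_{a+n}$ the series $G$ is a polynomial. Since $\theta>0$, this forces $x_1=\dots=x_n=0$. These $n$ elements are therefore a homogeneous regular sequence in $\Lambda_n=\RR[e_1,\dots,e_n]$. They generate an ideal of codimension $\prod_{i=1}^n(a+i)/i=\binom{n+a}{n}$, which must be $J_n^\theta(a)$.
\end{proof}

\begin{lemma} \label{truncation}
Let $f \in \Lambda_n$ and $a \in \ZZ$. The polynomial $\Delta^mf$ contains no monomial with all exponents at most $a$ if and only if $f \in J_n^k\big(a-k(n-1)\big)$.
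\end{lemma}
\begin{proof}
Put $\epsilon=2k-m$. Then $\Delta^mf$ is symmetric if $\epsilon=0$ and antisymmetric if $\epsilon=1$. The Laurent polynomials of the same symmetry with all exponents at most $a$ are the products $\Delta^\epsilon s$, where $s$ is a symmetric Laurent polynomial with all exponents at most $a-\epsilon(n-1)$. The condition on $f$ is thus that $\CT(\Delta^m f\bar\Delta^\epsilon\bar s)=0$ for all such $s$. Since $\bar\Delta=\pm e_n^{-(n-1)}\Delta$, we have
\begin{equation*}
\CT(\Delta^m f\bar\Delta^\epsilon\bar s)=\pm\big\la f,\,e_n^{-(k-\epsilon)(n-1)}s\big\ra_k.
\end{equation*}
The second argument runs over all symmetric Laurent polynomials with exponents at most $a-k(n-1)$. By (J1) these are spanned by the $P^k_\lambda$ with $\lambda \in \ZZ^n$ and $\lambda_1 \leq a-k(n-1)$. The lemma now follows from (J4).
\end{proof}

Put
\begin{equation*}
A=\Lambda_p/J_p^k(h), \qquad B=\Lambda_q/J_q^k(h'),
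\end{equation*}
and
\begin{equation*}
R=\prod_{i=1}^p\prod_{j=1}^q(1-x_iy_j)^m \in \Lambda_p \otimes \Lambda_q.
\end{equation*}
For a linear form $\phi$ on $A$, let $R_\phi \in \Lambda_q$ be the result of applying $\phi$ to the first tensor factor of $R$.

\begin{proposition} \label{reduction}
The number $r_{p,d}$ is the rank of the component in $A_d \otimes B_d$ of the image of $R$. In particular
\begin{equation} \label{upper bound}
r_{p,d} \leq \min\big(b_d(p,h),\,b_d(q,h')\big),
\end{equation}
and the sector $p$ is saturated if and only if $R_\phi \notin J_q^k(h')$ for every non-zero linear form $\phi$ on $A$.
\end{proposition}
\begin{proof}
Substitute $z_j=1/y_j$ in $\Delta(x,z)^m$ and multiply by $\prod_jy_j^{m(N-1)}$. The result is $\pm\Delta(x)^m\Delta(y)^mR$. The matrices defining the $r_{p,d}$ record those of its monomials in which the exponents of the $x_i$ are at most $l-1$ and the exponents of the $y_j$ are at most $m(N-1)-l$. They are therefore obtained from $R$ by applying a linear map to each tensor factor, namely multiplication by $\Delta^m$ followed by truncation. By Lemma~\ref{truncation} the kernels of the two maps are $J_p^k(h)$ and $J_q^k(h')$. This proves the first assertion. The others follow from $\dim A_d=b_d(p,h)$ and $\dim B_d=b_d(q,h')$.
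\end{proof}

\section{Raising operators.} \label{raising}

Let $U \subseteq \Lambda_p$ be the span of the coefficients of $R$, regarded as a polynomial in the $y_j$. We produce elements of $U$ by applying raising operators to $1$. The device of conjugating multiplication operators by a product over contents is familiar from the theory of hypergeometric series of Jack polynomials.

\begin{lemma} \label{span}
If $p \leq q$, then $U$ contains $\Lambda_p^{\leq m(q-p+1)}$.
\end{lemma}
\begin{proof}
First let $\theta$ be an indeterminate, and put $\Pi=\prod_{i \leq p,\,j \leq q}(1-x_iy_j)^{-\theta}$. Consider the operators
\begin{equation*}
L=[D,\pi_1]=\sum_{i=1}^px_i^2\partial_i \quad \text{and} \quad X=L+q\theta\pi_1
\end{equation*}
on symmetric polynomials in $x_1,\dots,x_p$. We have
\begin{equation} \label{kernel}
D_x\Pi=D_y\Pi \quad \text{and} \quad X\Pi=\theta\sum_{i,j}\frac{x_i}{1-x_iy_j}\,\Pi=\sum_{j=1}^q\frac{\partial\Pi}{\partial y_j},
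\end{equation}
the first by (J2) and (J6), and the second by differentiation.

Define an operator $T$ by
\begin{equation*}
TP^\theta_\lambda=\tau_\lambda P^\theta_\lambda, \quad \text{where} \quad \tau_\lambda=\prod_{s \in \lambda}\big(q\theta+c(s)\big).
\end{equation*}
Then $TD=DT$. By (J3) and (J6), the coefficient of $P^\theta_{\lambda \cup s}$ in $XP^\theta_\lambda$ is $q\theta+c(s)$ times its coefficient in $\pi_1P^\theta_\lambda$, and no other terms occur. Hence $T\pi_1=XT$ and $TL=[D,X]T$. Put
\begin{equation*}
X_1=X \quad \text{and} \quad X_{r+1}=\frac1r\big[[D,X],X_r\big].
\end{equation*}
Since $[L,\pi_r]=r\pi_{r+1}$, induction gives $T\pi_r=X_rT$. Therefore
\begin{equation} \label{T formula}
T(\pi_{r_1}\cdots\pi_{r_a})=X_{r_1}\cdots X_{r_a}(1).
\end{equation}

By \eqref{T formula}, the entries of the matrix of $T$ in the basis $M_\lambda$ are polynomials in $\theta$. By (J1) this matrix is triangular for dominance order, with diagonal entries $\tau_\lambda$. We may therefore specialize $T$ to $\theta=-m$, although the Jack polynomials themselves can have poles there. The coefficients in \eqref{kernel} are also polynomials in $\theta$.

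At $\theta=-m$ we have $\Pi=R$, and \eqref{kernel} shows that $U$ is stable under $D$ and $X$. Since $1 \in U$, formula \eqref{T formula} shows that $U$ contains the image of $T$. Finally,
\begin{equation*}
\tau_\lambda=\prod_{(i,j) \in \lambda}\big(j-1-m(q-i+1)\big)
\end{equation*}
is non-zero if $\ell(\lambda) \leq p$ and $\lambda_1 \leq m(q-p+1)$. By triangularity, $T$ maps $\Lambda_p^{\leq m(q-p+1)}$ onto itself.
\end{proof}

\begin{proposition} \label{first range}
If $l \leq (m-k)(q-1)$, then the sector $p$ is saturated.
\end{proposition}
\begin{proof}
We may assume that $h \geq 0$, since otherwise $A=0$. As $m-k \leq k$, the hypothesis gives $h<k(q-p)$. Hence $p<q$, and $U$ contains $\Lambda_p^{\leq h}$ by Lemma~\ref{span}. By \eqref{complement}, $U$ maps onto $A$, so $R_\phi \neq 0$ whenever $\phi \neq 0$.

The hypothesis also gives
\begin{equation*}
h'=mp+(m-k)(q-1)-l \geq mp.
\end{equation*}
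Since $R$ has degree $mp$ in each $y_j$, it follows that $R_\phi \in \Lambda_q^{\leq h'}$. By \eqref{complement} again, $R_\phi \notin J_q^k(h')$ for $\phi \neq 0$. Now apply Proposition~\ref{reduction}.
\end{proof}

\section{Changing the Jack parameter.} \label{changing}

When $h'<mp$, the ideal $J_q^k(h')$ can no longer be ignored. In this section we put $\theta=m/k$, and we detect $R_\phi$ in a quotient of $B$ defined by Jack polynomials with parameter $\theta$.

\begin{lemma} \label{detection}
Suppose that $0 \leq h \leq q$, and let $\phi$ be a non-zero linear form on $A$. Then
\begin{equation*}
R_\phi(y_1,\dots,y_h,0,\dots,0) \notin J_h^\theta(p).
\end{equation*}
\end{lemma}
\begin{proof}
Regard $E(u)=\prod_{i=1}^p(1-x_iu)$ as a polynomial with coefficients in $A$. Since $A$ is graded and finite dimensional,
\begin{equation*}
F=\phi\Big(\prod_{j \geq 1}E(y_j)^m\Big)=\phi\Big(\exp\Big(-m\sum_{r \geq 1}\frac{\pi_r(x)\pi_r(y)}{r}\Big)\Big)
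\end{equation*}
is a symmetric function of bounded degree in infinitely many variables $y_j$. Its restriction to $q$ variables is $R_\phi$. Write $F=\sum_\mu f_\mu P^\theta_\mu$. We will show that $f_\mu \neq 0$ for some $\mu$ with $\ell(\mu) \leq h$ and $\mu_1 \leq p$, which proves the lemma.

By Lemma~\ref{generators}, $G(u)=E(u)^{-k}$ is a polynomial over $A$ of degree at most $h$. So there is a map of graded algebras $\rho:\Lambda_h \rightarrow A$ that sends $\prod_{i=1}^h(1-w_iu)$ to $G(u)$, coefficient by coefficient. Since $E^m=G^{-\theta}$, (J2) gives
\begin{equation*}
\prod_{j \geq 1}E(y_j)^m=\sum_{\ell(\mu) \leq h}\rho\big(Q^\theta_\mu(w)\big)P^\theta_\mu(y).
\end{equation*}
Thus $f_\mu=0$ whenever $\ell(\mu)>h$.

Next apply to $F$ the algebra map $\pi_r(y) \mapsto (-1)^{r-1}\pi_r(v_1,\dots,v_p)/\theta$. By (J5) and (J1), it kills every $P^\theta_\mu$ with $\mu_1>p$. Since $m/\theta=k$, it sends $F$ to
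\begin{equation*}
\phi\Big(\prod_{i,j=1}^p(1+x_iv_j)^{-k}\Big)=\sum_{\ell(\lambda) \leq p}(-1)^{|\lambda|}\phi(Q^k_\lambda)\,P^k_\lambda(v_1,\dots,v_p).
\end{equation*}
This is non-zero, because the $Q^k_\lambda$ span $A$ and the $P^k_\lambda(v_1,\dots,v_p)$ in the sum are linearly independent. Hence $f_\mu \neq 0$ for some $\mu$ with $\mu_1 \leq p$. By the previous paragraph, this $\mu$ has at most $h$ parts.
\end{proof}

\begin{proposition} \label{second range}
Suppose that $0 \leq h \leq q$, and that there are integers $a,b \geq 0$ with
\begin{equation*}
a\theta-b=k \quad \text{and} \quad ap+bh \leq h'.
\end{equation*}
Then the sector $p$ is saturated.
\end{proposition}
\begin{proof}
Let $C=\Lambda_h/J_h^\theta(p)$, so that $C=\RR$ if $h=0$. Regard $H(u)=\prod_{j=1}^h(1-y_ju)$ as a polynomial over $C$. By Lemma~\ref{generators}, $H^{-\theta}$ is a polynomial of degree at most $p$. Therefore
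\begin{equation*}
H^{-k}=(H^{-\theta})^aH^b
\end{equation*}
is a polynomial of degree at most $ap+bh \leq h'$. Consequently the map $\Lambda_q \rightarrow C$ that sets $y_{h+1},\dots,y_q$ to zero kills $g_r^k$ for all $r>h'$. By Lemma~\ref{generators} it kills $J_q^k(h')$. By Lemma~\ref{detection} it does not kill $R_\phi$ for $\phi \neq 0$, and Proposition~\ref{reduction} completes the proof.
\end{proof}

\section{The entanglement spectrum.} \label{spectrum}

\begin{theorem} \label{main}
Let $m \geq 2$ and $k=\lceil m/2 \rceil$. Let $p,q \geq 1$ with $p+q=N$, and put $h=l-1-k(p-1)$.
\begin{enumerate}
\item[(a)] For every $d$ we have $r_{p,d} \leq b_d(p,h)$.
\item[(b)] Equality holds for every $d$ in each of the following cases:
\begin{enumerate}
\item[(i)] $l \leq \lfloor m/2 \rfloor(q-1)$;
\item[(ii)] $m \geq 4$ is even and $h \leq q$;
\item[(iii)] $m$ is odd and $p+kh \leq (k-1)q$.
\end{enumerate}
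\item[(c)] If $p>q$ and $h>q$, the inequality is strict for $d=q+1$.
\end{enumerate}
In particular, if $m \geq 4$ is even and $p>q$, then the sector $p$ is saturated if and only if $h \leq q$.
\end{theorem}
\begin{proof}
Part (a) is contained in \eqref{upper bound}. In (b) we may assume that $h \geq 0$. Case (i) is Proposition~\ref{first range}.

In case (ii) we have $\theta=2$ and $k \geq 2$. Take $a=\lceil k/2 \rceil \leq k-1$ and $b=2a-k \in \{0,1\}$. By \eqref{h sum},
\begin{equation*}
ap+bh \leq (k-1)p+q \leq kp+(k-1)q-1 \leq kN-1-h=h',
\end{equation*}
and Proposition~\ref{second range} applies.

In case (iii) we have $\theta=(2k-1)/k$, and the hypothesis implies $h \leq q$. Take $a=k$ and $b=k-1$. By \eqref{h sum},
\begin{equation*}
h'-ap-bh=(k-1)q-p-kh \geq 0,
\end{equation*}
and Proposition~\ref{second range} applies again.

Under the hypotheses of (c), the number $b_{q+1}(p,h)$ counts all partitions of $q+1$, while $b_{q+1}(q,h')$ does not count $(1^{q+1})$. So (c) follows from \eqref{upper bound}.
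\end{proof}

We now include the two extreme sectors. The predicted count for $p=0$ is one level, with $d=0$, and for $p=N$ it is $b_d(N,h)$ as before. Let $F_l$ be the number of subsets of $\{0,\dots,l-1\}$ whose elements are at mutual distances at least $k$. Thus $F_l=F_{l-1}+F_{l-k}$ for $l \geq 1$, with $F_l=1$ for $l \leq 0$.

\begin{corollary} \label{all sectors}
Suppose that
\begin{equation*}
l \leq \frac{m(N-2)}{4}, \quad \text{or that $m \geq 4$ is even and} \quad l \leq \frac{m^2(N-2)}{4(m-1)}.
\end{equation*}
Then every sector $0 \leq p \leq N$ is saturated, and the total Schmidt rank is $F_l$. On the other hand, if $l>k\lfloor N/2 \rfloor+\lceil N/2 \rceil$, then the sector $p=\lfloor N/2 \rfloor+1$ is not saturated.
\end{corollary}
\begin{proof}
Either of the first two hypotheses gives $l \leq (m-k)(N-1) \leq k(N-1)$. Apply Lemma~\ref{truncation} with $n=N$ and $f=1$. It shows that $\Delta^m$ has no monomial with all exponents less than $l$, so the sector $p=N$ is empty, in agreement with $h<0$. It also shows that $\Delta^m$ has a monomial with all exponents at most $m(N-1)-l$. Inverting the variables gives a monomial with all exponents at least $l$, so the sector $p=0$ has one level.

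Suppose that a sector with $p,q \geq 1$ is not saturated. Then $h \geq 0$, and none of the conditions in Theorem~\ref{main}(b) holds. If $m$ is even, then $h \geq 0$ and the failure of (i) give
\begin{equation*}
l>k(p-1) \quad \text{and} \quad l>k(q-1).
\end{equation*}
Adding these gives $l>m(N-2)/4$. If moreover $m \geq 4$, the failure of (ii) gives $l>k(p-1)+(q-1)$. Adding $k$ times this inequality to $k-1$ times $l>k(q-1)$, we obtain
\begin{equation*}
(2k-1)l>k^2(N-2), \quad \text{that is,} \quad l>\frac{m^2(N-2)}{4(m-1)}.
\end{equation*}
If $m$ is odd, the failures of (i) and (iii) give
\begin{equation*}
kl>k(k-1)(q-1) \quad \text{and} \quad kl>(k-1)(q-1)+(k^2-1)(p-1).
\end{equation*}
Hence $2kl>(k^2-1)(N-2)$. Since $k \geq 2$ we have $(k^2-1)/(2k) \geq (2k-1)/4$, so $l>m(N-2)/4$. In each case the hypothesis is contradicted.

The map $\lambda \mapsto \{\lambda_{p+1-i}+k(i-1) \mid 1 \leq i \leq p\}$ is a bijection from partitions in a $p \times h$ box to the $p$-element subsets counted by $F_l$. This gives the total rank. The last assertion is Theorem~\ref{main}(c) with $q=\lceil N/2 \rceil-1$.
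\end{proof}

For example, when $m=4$ all sectors are saturated for $l \leq 4(N-2)/3$, and the total rank is then a Fibonacci number. For even $N$, some sector is not saturated as soon as $l>3N/2$. The middle orbital is $2(N-1)$, so for large $N$ the failure begins well before it.

\vspace{.1 in}

{\bf Question.} Suppose that $l \leq m(N-1)/2$ and $p \leq q$. Is the sector $p$ always saturated? For even $m \geq 4$, the sectors of this kind left open by Theorem~\ref{main} are those with
\begin{equation*}
\max\big(q,\;k(q-p)-1\big)<h<kq.
\end{equation*}
By Proposition~\ref{reduction}, the question asks whether $R$ defines an injection of the dual of $A$ into $B$ in this range.

\end{document}
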